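# Semi-Galois duality for all profinite categories and ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uramoto proved that semi-Galois categories are dual to profinite monoids. We extend this duality to arbitrary idempotent-complete profinite categories and ∞-categories. The dual objects are the pretoposes satisfying one elementary axiom, the pigeonhole principle. No fibre functor is assumed, and for bounded ∞-pretoposes the axiom concerns only 0-truncated objects. We also obtain a sharp reconstruction theorem for arbitrary families of fibre functors, and Uramoto's duality for profinite $E_1$-monoids.

## 1. Introduction

### 1.1 Previous results

Grothendieck's Galois categories are dual to profinite groups [SGA1]. Uramoto [U] extended this to a duality between semi-Galois categories, which carry one conservative exact functor to finite sets, and profinite monoids. The strongest results of this type that I know are the following.

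* Van Dobben de Bruyn [vD] treats pretoposes with a **finite** jointly conservative family of fibre functors. He identifies them with the categories of finite representations of profinitely enriched categories with finitely many objects.
* Ye [Y] characterizes semi-Galois categories as the pretoposes with a model of which every model is a retract. He proves that this model is unique and makes Uramoto's duality 2-categorical. He had earlier obtained a duality for finite idempotent-complete categories (see [Y, §1.1]). He also observes that the class of pretoposes with only finite-valued models is larger than the semi-Galois class.
* For ∞-pretoposes, Lurie [SAG, Appendix E] proves the duality for profinite **∞-groupoids**. Barwick, Glasman and Haine [BGH] extend it to profinite **layered** ∞-categories, in which every endomorphism is invertible.

Each of these dualities either is 1-categorical with finitely many fibre functors, or excludes non-invertible endomorphisms. We remove both restrictions.

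There are also reconstruction theorems for arbitrary pretoposes, using an ultrastructure or a condensed structure on the generally large category of all models [Ma, MY]. Our question is which pretoposes are dual to *profinite* objects.

### 1.2 Conventions

We treat two settings simultaneously. Statements and proofs apply to both unless we say otherwise.

| | ordinary setting | higher setting |
|---|---|---|
| category | 1-category | ∞-category |
| $\mathcal S$ | sets | spaces |
| $\mathcal S_f$ | finite sets | π-finite spaces |
| pretopos | small pretopos | bounded ∞-pretopos |
| coherent topos | coherent topos | bounded coherent ∞-topos |

A space is *π-finite* if it is truncated and has finitely many components and finite homotopy groups. An ∞-pretopos is *bounded* if it is essentially small and all its objects are truncated. In the ordinary setting, categories form a (2,1)-category, every object is 0-truncated, and the truncation level $n$ below is $0$.

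A *pretopos morphism* preserves finite limits, finite coproducts and effective epimorphisms. We write $\mathrm{Fun}^{pt}(C,E)$ for the category of these, and $\mathbf{PT}$ for the category of pretoposes. The category of *models* is $\mathrm{Mod}(C)=\mathrm{Fun}^{pt}(C,\mathcal S)$. A *fibre functor* is a model with values in $\mathcal S_f$. A finite family $\{U_a\to U\}$ *covers* if $\coprod U_a\to U$ is an effective epimorphism.

A category $D$ is *finite* if it has finitely many objects up to equivalence and its mapping spaces lie in $\mathcal S_f$. Then $\mathrm{Rep}\,D=\mathrm{Fun}(D,\mathcal S_f)$ is a pretopos, with structure computed pointwise. A *profinite category* is a pro-object $\Pi=(D_i)$ of finite categories, and we put
$$\mathrm{Rep}\,\Pi=\operatorname{colim}_i\mathrm{Rep}\,D_i .$$
Let $\mathbf{FC}$ be the category of idempotent-complete finite categories. The idempotent completion $D^\natural$ of a finite category is finite (Lemma 3.2) and has the same representations. So nothing is lost by working in $\mathrm{Pro}(\mathbf{FC})$.

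**Definition.** A pretopos is *pigeonhole* if for every 0-truncated object $X$ there is an $N\ge1$ such that the partial diagonals
$$\delta_{ab}\colon X^N\to X^{N+1}\qquad(0\le a<b\le N)$$
cover $X^{N+1}$. Here $\delta_{ab}$ puts the same coordinate in positions $a$ and $b$.

### 1.3 Results

**Theorem A (duality).** *The functor $\mathrm{Rep}\colon\mathrm{Pro}(\mathbf{FC})^{op}\to\mathbf{PT}$ is fully faithful. More precisely, for $\Pi=(D_i)$ and $\Pi'=(D'_j)$ in $\mathrm{Pro}(\mathbf{FC})$,*
$$\mathrm{Fun}^{pt}(\mathrm{Rep}\,\Pi,\mathrm{Rep}\,\Pi')\simeq\lim_i\operatorname{colim}_j\mathrm{Fun}(D'_j,D_i).\tag{1}$$
*For a pretopos $C$ the following are equivalent:*

* *(a) $C$ is pigeonhole;*
* *(b) every model of $C$ is a fibre functor;*
* *(c) $\mathrm{Mod}(C)$ is essentially small;*
* *(d) $C\simeq\mathrm{Rep}\,\Pi$ for some $\Pi\in\mathrm{Pro}(\mathbf{FC})$.*

In topos language, a coherent topos is the classifying topos $\mathrm{Sh}(\mathrm{Rep}\,\Pi)$ of a profinite category exactly when its category of points is essentially small. For a bounded coherent ∞-topos, this depends only on the underlying 1-topos.

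For the next theorem, present $C$ as a small quasi-category (its nerve, in the ordinary setting). Let $K$ range over its finite simplicial subsets. Given a family $\mathcal F$ of models, let $\Pi_K\subset\mathrm{Fun}(K,\mathcal S)$ be the full subcategory on the diagrams $F|_K$ with $F\in\mathcal F$.

**Theorem B (reconstruction).** *Let $\mathcal F$ be a jointly conservative family of models of $C$, of any cardinality. Then $C$ has the form $\mathrm{Rep}\,\Pi$ if and only if*
$$\sup_{F\in\mathcal F}|F(X)|<\infty\quad\text{for every 0-truncated }X\in C.\tag{2}$$
*In that case each $\Pi_K$ is finite, and evaluation is an equivalence $C\simeq\operatorname{colim}_K\mathrm{Rep}\,\Pi_K$.*

In the ordinary setting, the case of one fibre functor is Uramoto's representation theorem, and the case of finitely many is van Dobben de Bruyn's.

Call a pretopos with a conservative fibre functor a *semi-Galois pair*. These form a full subcategory of $\mathbf{PT}_{/\mathcal S_f}$. Let $\mathbf{Mon}_f$ be the category of monoids ($E_1$-monoids) in $\mathcal S_f$.

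**Theorem C (monoids).**

1. *The functor $M\mapsto\mathrm{Rep}\,BM$ is an equivalence from $\mathrm{Pro}(\mathbf{Mon}_f)^{op}$ to the category of semi-Galois pairs.*
2. *Any two conservative fibre functors on a pretopos are equivalent.*
3. *The functor $M\mapsto\mathrm{Sh}(\mathrm{Rep}\,BM)$ embeds $\mathrm{Pro}(\mathbf{Mon}_f)$ fully faithfully into pointed toposes and all pointed geometric morphisms.*
4. *A bounded ∞-pretopos has a conservative fibre functor if and only if its ordinary pretopos of 0-truncated objects has one.*

**What is new.** To my knowledge, Theorems A and B are new in both settings beyond the cases in §1.1, and Theorem C is new in the higher setting. In the ordinary setting C(1) is due to Uramoto, and C(2) and C(3) follow from [Y].

## 2. Background

We use five known results. For their ordinary versions see [MR] and [J, Part D].

**(F1)** The functor $C\mapsto\mathrm{Sh}(C)$ is an anti-equivalence from pretoposes to coherent toposes and coherent geometric morphisms. It identifies $C$ with the truncated coherent objects, and these generate $\mathrm{Sh}(C)$. For any topos $\mathcal Y$, inverse image functors $\mathrm{Sh}(C)\to\mathcal Y$ are equivalent to pretopos morphisms $C\to\mathcal Y$ [SAG, A.7.5.3 and §A.6.4].

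**(F2)** Let $L$ be a small category with finite limits and $n$-truncated mapping spaces. Give it the topology generated by a set $\Sigma$ of finite families. Then $\mathrm{Sh}(L)$ is a coherent topos, and the representable sheaves are truncated and coherent. Inverse image functors $\mathrm{Sh}(L)\to\mathcal Y$ are equivalent to left exact functors $L\to\mathcal Y$ sending $\Sigma$ to covers [SAG, A.3.1.3; HTT, 6.2.3.20 and §6.4.5]. If $\mathcal Y=\mathrm{Sh}(E)$ and $L$ lands in $E$, the geometric morphism is coherent [H, Corollary 2.7].

**(F3)** Filtered colimits in $\mathbf{PT}$ exist and are computed on underlying categories [SAG, A.8.3.1].

**(F4)** *Deligne completeness.* The models of a pretopos are jointly conservative [SAG, A.4.0.5].

**(F5)** *Conceptual completeness.* A morphism of pretoposes that induces an equivalence on categories of models is an equivalence [MR, Chapter 7; SAG, A.9.0.6].

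We also need four elementary observations.

**(E1)** Pretopos morphisms preserve image factorizations, and a family covers exactly when the inclusion of its image is invertible. So a jointly conservative family of morphisms reflects covers. Likewise, a finite family that becomes a cover in a filtered colimit becomes one at some stage. The same holds for $n$-truncatedness, which says that $X\to X^{S^{n+1}}$ is invertible.

**(E2)** A map between truncated objects is invertible if and only if it and all its iterated diagonals are effective epimorphisms. Indeed, a sufficiently high diagonal is invertible, and an effective epimorphism with invertible diagonal is invertible.

**(E3)** A left exact functor that preserves finite covers, including the empty one, is a pretopos morphism. This holds because an object covered by finitely many pairwise disjoint subobjects is their coproduct.

**(E4)** For $X\in C$, the truncation $\tau_{\le0}X$ formed in $\mathrm{Sh}(C)$ lies in $C$, since it is the quotient of $X$ by the image of $X\to X\times X$. Every model $M$ satisfies $M(\tau_{\le0}X)=\pi_0M(X)$.

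## 3. Finite categories

Let $\mathcal S_{n,N}\subset\mathcal S$ consist of the $n$-truncated spaces with at most $N$ components and all homotopy groups of order at most $N$. It is closed under filtered colimits.

**Lemma 3.1.** *Let $D$ be a finite category.*

1. *$D$ is equivalent to a quasi-category with finitely many simplices in each dimension.*
2. *If $E$ has $m$-truncated mapping spaces, then $\mathrm{Fun}(D,E)\to\mathrm{Fun}(\mathrm{sk}_{m+2}D,E)$ is an equivalence.*
3. *$D$-indexed limits of $m$-truncated spaces commute with filtered colimits and preserve $\mathcal S_f$.*
4. *The categories $\mathcal S_{n,N}$ and $\mathrm{Fun}(K,D)$, for $K$ a finite simplicial set, are finite.*

*Proof.* For $k\ge1$ and any category $E$, the space of fillers of a map $\partial\Delta^k\to E$ is the space of extensions over a disc of a map $S^{k-2}\to\mathrm{Map}_E(x,y)$. Here $x$ and $y$ are the first and last vertices.

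For $E=D$ this space has finitely many components. By induction on dimension, a minimal model of $D$ [HTT, §2.3.3] therefore satisfies (1).

If $E$ has $m$-truncated mapping spaces and $k\ge m+3$, the space of fillers is contractible. Applying this to $E$ and to $\mathrm{Fun}(\Delta^1,E)$ gives (2).

We have $\lim_DQ=\mathrm{Map}(1,Q)$ in $\mathrm{Fun}(D,\mathcal S_{\le m})$. By (1) and (2) this is a limit over a finite simplicial set, which gives (3).

The mapping spaces of $\mathcal S_{n,N}$ lie in $\mathcal S_f$ by (3). It has finitely many objects up to equivalence, because at each Postnikov stage there are finitely many choices of group, action and $k$-invariant. Finally, $E$ is finite exactly when $\mathrm{Map}(\Delta^0,E)$ and $\mathrm{Map}(\Delta^1,E)$ are π-finite. In that case $\mathrm{Map}(K,E)$ is an iterated finite limit of these spaces, so it is π-finite. Apply this with $E=D$ to $K$ and $K\times\Delta^1$. ∎

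**Lemma 3.2.** *If $D$ is finite, then $\mathrm{Ind}(D)=D^\natural$, and this category is finite.*

*Proof.* Choose $n,N$ so that all mapping spaces of $D$ lie in $\mathcal S_{n,N}$. Then $\mathrm{Ind}(D)$ is a full subcategory of $\mathrm{Fun}(D^{op},\mathcal S_{n,N})$, which is finite by Lemma 3.1.

For $P\in\mathrm{Ind}(D)$ the category of elements $D_{/P}$ is finite, and
$$\mathrm{Map}(P,Q)=\lim_{(D_{/P})^{op}}Q.$$
By Lemma 3.1(3), this commutes with filtered colimits of $n$-truncated presheaves $Q$. Writing $P$ as a filtered colimit of representables, we see that $\mathrm{id}_P$ factors through a representable. Conversely, $\mathrm{Ind}(D)$ is closed under retracts. ∎

**Lemma 3.3.** *For $D\in\mathbf{FC}$, the functor $d\mapsto\mathrm{ev}_d$ is an equivalence $D\simeq\mathrm{Mod}(\mathrm{Rep}\,D)$.*

*Proof.* Put $h_d=\mathrm{Map}(d,-)\in\mathrm{Rep}\,D$, so that $\mathrm{ev}_d=\mathrm{Map}(h_d,-)$. For every functor $M\colon\mathrm{Rep}\,D\to\mathcal S$ we have $\mathrm{Map}(\mathrm{ev}_d,M)=M(h_d)$. Thus $\mathrm{ev}$ is fully faithful and its values are compact. It extends to a fully faithful functor $\mathrm{Ind}(D)\to\mathrm{Fun}(\mathrm{Rep}\,D,\mathcal S)$ preserving filtered colimits [HTT, 5.3.5.11]. By Lemma 3.2 it remains to show that every model $M$ is a filtered colimit of functors $\mathrm{ev}_d$.

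Since $M$ is left exact, the category $I$ of pairs $(X,\,x\in M(X))$ is cofiltered, and $M=\operatorname{colim}_{I^{op}}\mathrm{Map}(X,-)$. Let $J\subset I$ be the full subcategory where $X$ is some $h_d$. Every $X$ is covered by finitely many $h_d$, and $M$ preserves covers. So every object of $I$ receives a map from an object of $J$.

It follows that $J$ and all $J_{/i}$ are cofiltered: take a cone in $I$ or $I_{/i}$ and precompose with such a map. Hence $J^{op}\subset I^{op}$ is cofinal [HTT, 4.1.3.1], as required. ∎

Every finite diagram and every finite cover in a filtered colimit of pretoposes comes from some stage. Therefore $\mathrm{Fun}^{pt}(\operatorname{colim}C_i,E)=\lim\mathrm{Fun}^{pt}(C_i,E)$. In particular, for $\Pi=(D_i)\in\mathrm{Pro}(\mathbf{FC})$,
$$\mathrm{Mod}(\mathrm{Rep}\,\Pi)\simeq\lim_iD_i.\tag{3}$$

## 4. The pigeonhole axiom

The next two lemmas explain why a condition on 0-truncated objects controls all homotopy groups.

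**Lemma 4.1.** *If a group $G$ has finitely many orbits on $G^r$ under simultaneous conjugation for every $r$, then $G$ is finite.*

*Proof.* Let $t$ be the number of orbits on $G^2$, and let $g\in G$. Two of the pairs $(g,g^i)$, $0\le i\le t$, are conjugate. The conjugating element centralizes $g$, so the two pairs are equal. Thus every element has order at most $t$.

Suppose $a_0,a_1,\dots$ are distinct elements of $G$. Colour each set $\{i_1<\dots<i_t\}$ by the orbit of $(a_{i_1},\dots,a_{i_t})$. Ramsey's theorem gives distinct $b_0,\dots,b_t$ and an element $g$ with $gb_ig^{-1}=b_{i+1}$ for $0\le i<t$. Then $g^kb_0g^{-k}=b_k\ne b_0$ for $1\le k\le t$. So $g$ has order greater than $t$, a contradiction. ∎

**Lemma 4.2.** *Let $Z$ be a truncated space such that $\pi_0(Z^A)$ is finite for every finite simplicial set $A$. Then $Z$ is π-finite.*

*Proof.* Clearly $\pi_0Z$ is finite. Fix $z\in Z$ and let $G=\pi_1(Z,z)$. Free homotopy classes of maps from a wedge of $r$ circles to the component of $z$ are the conjugation orbits on $G^r$. So $G$ is finite by Lemma 4.1. Taking $A=S^k$ shows that $\pi_k(Z,z)/G$ is finite, hence so is $\pi_k(Z,z)$. ∎

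Say that a map $Y\to X$ has *degree at most $N$* if the partial diagonals cover the $(N+1)$-fold fibre power of $Y$ over $X$. In $\mathcal S$ this means that every fibre has at most $N$ components.

**Proposition 4.3.** *Conditions (a), (b) and (c) of Theorem A are equivalent. They imply that every map in $C$ has finite degree.*

*Proof.* We use the classical ultraproduct arguments for compactness and upward Löwenheim–Skolem; compare [Y, §2]. Given models $(M_i)_{i\in I}$ and an ultrafilter $\mathcal U$ on $I$, put
$$M_{\mathcal U}(X)=\operatorname{colim}_{U\in\mathcal U}\prod_{i\in U}M_i(X).$$
This functor is left exact, and $\pi_0M_{\mathcal U}(X)$ is the ultraproduct of the sets $\pi_0M_i(X)$. It therefore preserves finite covers, and is a model by (E3).

For any model $M$ we have $\pi_0(M(X)^A)=M(\tau_{\le0}(X^A))$. Lemma 4.2 thus gives:

(∗) A model that is finite on 0-truncated objects is a fibre functor.

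This proves (a)⇒(b). Also (b)⇒(c), because $\mathrm{Fun}(C,\mathcal S_f)$ is essentially small.

Suppose (b) fails. By (∗), some $M(X)$ is an infinite set with $X$ 0-truncated. Let $\Lambda$ be any set and $I$ its set of finite subsets. Choose injections $e_i\colon i\to M(X)$ for $i\in I$, and an ultrafilter containing every set $\{i:\lambda\in i\}$. The families $(e_i(\lambda))_{i\ni\lambda}$, for $\lambda\in\Lambda$, are distinct elements of the ultrapower of $M(X)$. So $X$ has arbitrarily large values in models, and (c) fails.

Finally, assume (b), and suppose $f\colon Y\to X$ does not have finite degree. By (F4) and (E1), for every $N$ there are a model $M_N$ and a point $x_N\in M_N(X)$ whose fibre has more than $N$ components. In a nonprincipal ultraproduct, the fibre over $(x_N)$ has infinitely many components. This contradicts (b). So every map has finite degree, and the maps to $1$ give (a). ∎

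**Proposition 4.4.** *If $D=\mathrm{Mod}(C)$ is finite, then $D\in\mathbf{FC}$ and evaluation $C\to\mathrm{Rep}\,D$ is an equivalence.*

*Proof.* Retracts of models are models, so $D\in\mathbf{FC}$. By Proposition 4.3, evaluation lands in $\mathrm{Rep}\,D$, and it is a pretopos morphism. The composite
$$D\to\mathrm{Mod}(\mathrm{Rep}\,D)\to\mathrm{Mod}(C)$$
is the identity, and the first functor is an equivalence by Lemma 3.3. Hence so is the second. Apply (F5). ∎

## 5. Presentations and full faithfulness

For a simplicial set $K$, let $L(K)$ be the ∞-category freely generated by $K$ under finite limits [HTT, 5.3.6.2]. A diagram $p\colon K\to E$ in a category with finite limits has an essentially unique left exact extension $p^+\colon L(K)\to E$.

A *theory* is a triple $T=(K,n,\Sigma)$, where $n\ge0$ and $\Sigma$ is a set of finite families $\{U_a\to U\}$ in $L(K)$. For a pretopos or topos $E$, let
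$$T(E)\subset\mathrm{Fun}(K,\tau_{\le n}E)$$
be the full subcategory of those $p$ for which $p^+$ sends every family in $\Sigma$ to a cover.

**Lemma 5.1.** *There are a pretopos $C_T$ and a diagram $u\in T(C_T)$ such that restriction along $u$ is an equivalence $\mathrm{Fun}^{pt}(C_T,E)\simeq T(E)$, whenever $E$ is a pretopos or $\mathcal S$.*

*Proof.* Let $L_n(K)$ be freely generated by $K$ among categories with finite limits and $n$-truncated mapping spaces. Concretely, its opposite is the closure under finite colimits of the truncated corepresentables in $\mathrm{Fun}(K,\mathcal S_{\le n})$. Left exact functors $L_n(K)\to E$ correspond to diagrams $K\to\tau_{\le n}E$.

Give $L_n(K)$ the topology generated by the image of $\Sigma$. Let $C_T$ be the pretopos of truncated coherent sheaves on this site. By (F1) and (F2), $\mathrm{Fun}^{pt}(C_T,\mathcal Y)\simeq T(\mathcal Y)$ for every topos $\mathcal Y$. For $\mathcal Y=\mathrm{Sh}(E)$, the last part of (F2) says that a morphism lands in $E$ exactly when the corresponding diagram does. ∎

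The next proof axiomatizes the flat functors on $D$ by finitely many conditions.

**Proposition 5.2.** *For $D\in\mathbf{FC}$, the functor $\mathrm{Fun}^{pt}(\mathrm{Rep}\,D,-)$ commutes with filtered colimits of pretoposes.*

*Proof.* Choose a model of $D$ as in Lemma 3.1(1), and choose $n$ such that its mapping spaces are $n$-truncated.

For $0\le k\le n+2$ and $q\colon\partial\Delta^k\to D$, let $U_q$ be the limit of $q^{op}$ in $L(D^{op})$. Each cocone $\bar q\colon(\partial\Delta^k)^{\triangleright}\to D$ extending $q$, with vertex $d$, gives a map $d\to U_q$ in $L(D^{op})$. For fixed $q$ these maps form a finite family. Let $\Sigma$ be the finite set of these families, and put $T=(D^{op},n,\Sigma)$.

We claim that $T(\mathcal S)=\mathrm{Ind}(D)$. Let $P$ be an $n$-truncated presheaf, and consider the right fibration $D_{/P}\to D$. The space of lifts of $q$ is $P^+(U_q)$. The space of lifts of $\bar q$ is $P(d)$, and restriction of lifts is the map $P(d)\to P^+(U_q)$. So $P\in T(\mathcal S)$ exactly when every map $\partial\Delta^k\to D_{/P}$ with $k\le n+2$ has a cocone.

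For $k\ge n+3$ a cocone exists automatically. Indeed, $D_{/P}$ has $n$-truncated mapping spaces, so the map extends over $\Delta^k$, which has a final object. By [HTT, 5.3.1.12], the existence of cocones for all $\partial\Delta^k$ is equivalent to $D_{/P}$ being filtered. This proves the claim.

Thus $\mathrm{Mod}(C_T)\simeq D$ by Lemma 3.2, and $C_T\simeq\mathrm{Rep}\,D$ by Proposition 4.4.

It remains to see that $T(-)$ commutes with filtered colimits. The functor $E\mapsto\tau_{\le n}E$ does so by (E1). Hence so does
$$\mathrm{Fun}(D^{op},\tau_{\le n}E)\simeq\mathrm{Fun}(\mathrm{sk}_{n+2}D^{op},\tau_{\le n}E),$$
because the skeleton is a finite simplicial set. By (E1) again, the finitely many covering conditions hold in the colimit exactly when they hold at some stage. ∎

**Proof of (1).** For $D,D'\in\mathbf{FC}$, the pointwise structure of $\mathrm{Rep}\,D'$ and Lemma 3.3 give
$$\mathrm{Fun}^{pt}(\mathrm{Rep}\,D,\mathrm{Rep}\,D')\simeq\mathrm{Fun}\big(D',\mathrm{Fun}^{pt}(\mathrm{Rep}\,D,\mathcal S_f)\big)\simeq\mathrm{Fun}(D',D).$$
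Pass to the colimit in the second variable by Proposition 5.2, and then to the limit in the first. This proves (1). Taking maximal subgroupoids shows that $\mathrm{Rep}$ is fully faithful. ∎

## 6. Proofs of Theorems A and B

Let $C$ be any pretopos and $\iota_K\colon K\subset C$ a finite simplicial subset. Let $n_K\ge0$ be least such that all vertices of $K$ are $n_K$-truncated. Let $\Sigma_K$ consist of *all* finite families in $L(K)$ that $\iota_K^+$ sends to covers. Put
$$T_K=(K,n_K,\Sigma_K),\qquad C_K=C_{T_K},$$
with universal diagram $u_K\colon K\to C_K$.

**Lemma 6.1.** *The $C_K$ form a filtered diagram with colimit $C$. The $u_K$ are compatible, and $C_K\to C$ carries $u_K$ to $\iota_K$.*

*Proof.* Let $p\in T_K(E)$, and let $\varphi$ be a map in $L(K)$ inverted by $\iota_K^+$. Then $\varphi$ and each of its iterated diagonals belong to $\Sigma_K$, as one-element families. By (E2):

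(†) $p^+$ inverts every map that $\iota_K^+$ inverts.

If $K\subset K'$, then $L(K)\to L(K')$ carries $\Sigma_K$ into $\Sigma_{K'}$. Apply (†) for $K'$ to the maps $X\to X^{S^{n_K+1}}$, with $X$ a vertex of $K$. This shows that restriction carries $T_{K'}(E)$ into $T_K(E)$.

Hence $\lim_KT_K(E)$ is a full subcategory of $\lim_K\mathrm{Fun}(K,E)=\mathrm{Fun}(C,E)$. It contains all pretopos morphisms.

Conversely, let $f$ belong to it. Every finite limit cone in $C$ lies in some $K$. Apply (†) to the comparison map from its vertex to the limit formed in $L(K)$. This shows that $f$ preserves the limit. Every finite cover in $C$ also lies in some $K$ and belongs to $\Sigma_K$, so $f$ preserves it. By (E3), $f$ is a pretopos morphism.

Thus $\mathrm{Fun}^{pt}(C,E)\simeq\lim_KT_K(E)$, naturally in $E$. The lemma follows from Lemma 5.1 and the Yoneda lemma. ∎

**End of the proof of Theorem A.** Formula (3) gives (d)⇒(c). By Proposition 4.3 it remains to prove (a)⇒(d).

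Let $C$ be pigeonhole, and fix $K$. Consider the finitely many maps
$$X\to1,\qquad X^{S^k}\to X\quad(1\le k\le n_K)$$
in $L(K)$, where $X$ is a vertex of $K$ and the second map is evaluation at the base point. By Proposition 4.3, the image of each in $C$ has finite degree. The families of partial diagonals witnessing this belong to $\Sigma_K$.

Let $N$ be at least as large as all these degree bounds, and let $p\in T_K(\mathcal S)$. The fibres of $p(X)^{S^k}\to p(X)$ are the $k$-fold loop spaces of $p(X)$. So $p$ takes values in $\mathcal S_{n_K,N}$. Therefore
$$D_K:=T_K(\mathcal S)\simeq\mathrm{Mod}(C_K)$$
is a full subcategory of $\mathrm{Fun}(K,\mathcal S_{n_K,N})$, and it is finite by Lemma 3.1(4).

By Proposition 4.4, $D_K\in\mathbf{FC}$ and evaluation $C_K\to\mathrm{Rep}\,D_K$ is an equivalence. Evaluation is natural in $K$, so Lemma 6.1 gives
$$C\simeq\operatorname{colim}_K\mathrm{Rep}\,D_K.\tag{4}$$
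This proves (d). ∎

By construction, (4) is the colimit of the functors $K\to\mathrm{Rep}\,D_K$ sending $X$ to $(p\mapsto p(X))$.

**Proof of Theorem B.** The family $\mathcal F$ preserves covers and jointly reflects them by (E1). So (2) is equivalent to the pigeonhole axiom, and the first assertion follows from Theorem A.

Assume (2). Then $\Pi_K$ is a full subcategory of $D_K$, hence finite. Consider the restriction functor
$$r_K\colon\mathrm{Rep}\,D_K\to\mathrm{Rep}\,\Pi_K .$$
Right Kan extension along $\Pi_K\subset D_K$ is computed by limits over finite categories, so it preserves finite values by Lemma 3.1(3). It is thus a fully faithful right adjoint to $r_K$. Therefore $r_K$ is the localization at the class $W_K$ of maps that it inverts [HTT, 5.2.7.12].

Passing to the colimit and using (4), the functor $C\to\operatorname{colim}_K\mathrm{Rep}\,\Pi_K$ is the localization at the images of all the $W_K$. Each $F\in\mathcal F$ restricts on $\mathrm{Rep}\,D_K$ to evaluation at $F|_K\in\Pi_K$, so it inverts $W_K$. By joint conservativity, these images are already invertible in $C$. The localization is therefore an equivalence. ∎

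## 7. Proof of Theorem C

We use the standard fact that a cofiltered limit of nonempty $Z_i\in\mathcal S_f$ is nonempty. It also follows from the above. The map $\emptyset\to1$ is not invertible in $\operatorname{colim}\mathrm{Rep}\,Z_i$, so this pretopos has a model by (F4), and (3) applies.

**Part 1.** Monoids are equivalent to pointed categories with one object up to equivalence. Apply Theorem B to $\mathcal F=\{F\}$. Then $\Pi_K=B\,\mathrm{End}(F|_K)$, and $F$ becomes evaluation at the base point. This proves essential surjectivity.

Let $M=(M_i)$ and $M'=(M'_j)$. By formula (1), the space of morphisms $\mathrm{Rep}\,BM\to\mathrm{Rep}\,BM'$ over $\mathcal S_f=\mathrm{Rep}(\ast)$ is the fibre over the base point of
$$\lim_i\operatorname{colim}_j\mathrm{Map}\big(BM'_j,(BM_i)^\natural\big)\longrightarrow\lim_i\mathrm{Map}\big(\ast,(BM_i)^\natural\big).$$
Fibres commute with limits and filtered colimits, and a pointed functor $BM'_j\to(BM_i)^\natural$ lands in $BM_i$. So this fibre is $\lim_i\operatorname{colim}_j\mathrm{Map}_{\mathbf{Mon}_f}(M'_j,M_i)$, as required.

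**Part 2.** Let $F$ and $G$ be conservative fibre functors on $C$. By Part 1, write $C=\operatorname{colim}\mathrm{Rep}\,D_i$ with $D_i=(BM_i)^\natural$ and with $F$ given by the base points $x_i$. By (3), $G$ is given by compatible objects $y_i\in D_i$.

Each $y_i$ is a retract of $x_i$, so $|\pi_0G(X)|\le|\pi_0F(X)|$ for every $X$. Exchanging the roles of $F$ and $G$ gives equality.

Let $s\colon y_i\to x_i$ be a split monomorphism. Composition with $s$ is an injection
$$\pi_0\mathrm{Map}(x_i,y_i)\to\pi_0\mathrm{Map}(x_i,x_i).$$
Taking $X=h_{x_i}$ shows that these finite sets have the same size. So $s$ also has a right inverse, and is an equivalence. The spaces of equivalences $x_i\simeq y_i$ are therefore nonempty objects of $\mathcal S_f$. Their limit is nonempty, and it is the space of equivalences $F\simeq G$.

**Part 3.** Let $(C,F)$ be a semi-Galois pair, and let $x^*\colon\mathrm{Sh}(C)\to\mathcal S$ extend $F$. Let $\mathcal A$ consist of the truncated sheaves $Z$ with $x^*Z\in\mathcal S_f$. We show that $\mathcal A=C$.

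First, $x^*$ reflects effective epimorphisms. By taking images and pulling back to generators, it suffices to consider a subobject $W\subset U$ with $U\in C$ and $x^*W=x^*U$. Cover $W$ by objects of $C$. Finitely many of them cover $F(U)$ on stalks, and hence cover $U$ by (E1). So $W=U$.

It follows that each $Z\in\mathcal A$ admits an effective epimorphism $U\to Z$ with $U\in C$. To obtain one, take the sum of finitely many members of a cover that meet every component of $x^*Z$.

We now prove, by induction on $m\ge-2$, that $Z\in\mathcal A$ lies in $C$ if it has an $m$-truncated map to some $B\in C$. The case $m=-2$ is clear. For the inductive step, choose $U\to Z$ as above. The sheaf $U\times_ZU$ lies in $\mathcal A$, and its map to $U\times_BU\in C$ is $(m-1)$-truncated. So $U\times_ZU\in C$. The whole Čech nerve of $U\to Z$ then lies in $C$, and so does its quotient $Z$. Taking $B=1$ gives $\mathcal A=C$.

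Now let $C'$ be pigeonhole, and let $f^*\colon\mathrm{Sh}(C')\to\mathrm{Sh}(C)$ be any inverse image functor. Then $x^*f^*$ restricts to a model of $C'$, which is a fibre functor by Theorem A. Hence $f^*(C')\subset\mathcal A=C$. In particular, every geometric morphism between the toposes in question comes from a pretopos morphism. Part 3 follows from Part 1 and (F1).

**Part 4.** One direction is given by restriction. Conversely, let $F_0$ be a conservative fibre functor on $\tau_{\le0}C$. Then $C$ is pigeonhole, so $C=\operatorname{colim}\mathrm{Rep}\,D_i$ with $D_i\in\mathbf{FC}$. Writing $h$ for the homotopy category,
$$\tau_{\le0}C=\operatorname{colim}_i\mathrm{Fun}(hD_i,\mathrm{Fin}).$$

Each $hD_i$ is idempotent complete. Indeed, for a homotopy idempotent $e\colon d\to d$, the colimit of $d\xrightarrow{e}d\xrightarrow{e}\cdots$ in $\mathrm{Ind}(D_i)=D_i$ splits $e$ in $hD_i$. So, by the ordinary case of (3), $F_0$ is given by compatible objects $z_i\in hD_i$.

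Let $Z_i$ be the component of $z_i$ in the maximal subgroupoid of $D_i$. A point of the nonempty space $\lim Z_i$ defines a fibre functor $F$ of $C$. For each map $g$ between 0-truncated objects, the arrows $F(g)$ and $F_0(g)$ are isomorphic. So $F$ is conservative on $\tau_{\le0}C$.

Suppose $F(f)$ is invertible, and let $g$ be $f$ or one of its iterated diagonals. Then $F(\tau_{\le0}g)$ is invertible by (E4), so $\tau_{\le0}g$ is invertible. Hence $g$ is an effective epimorphism [HTT, 7.2.1.14]. By (E2), $f$ is invertible. ∎

## 8. Examples

**The bound (2) cannot be dropped.** On the ordinary pretopos $\mathrm{Fin}^{\mathbb N}$, the projections form a jointly conservative family of fibre functors. They are unbounded on the object $(\{1,\dots,k\})_k$. So this pretopos is not $\mathrm{Rep}\,\Pi$ for any profinite category $\Pi$.

**A pretopos outside the dualities of §1.1.** Let $D\in\mathbf{FC}$ be the full subcategory of groups on $0$, $\mathbb Z/2$ and $\mathbb Z/3$. Let $\Pi=(D^k)_k$, with the projections as transition functors. By (3), the category of models of $\mathrm{Rep}\,\Pi$ is $D^{\mathbb N}$. It has non-invertible endomorphisms, so it is not a limit of layered categories.

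For $d\in\{\mathbb Z/2,\mathbb Z/3\}^k$, let $R_d\subset h_d$ be the subfunctor of maps that are not split monomorphisms. A model fails to invert $R_d\to h_d$ exactly when its first $k$ coordinates are $d$. So a jointly conservative family has at least $2^k$ members for every $k$, and no finite family suffices.

**Schemes with an endomorphism.** Let $\varphi$ be any endomorphism of a quasi-compact quasi-separated scheme. Consider pairs $(\mathcal G,\ \varphi^*\mathcal G\to\mathcal G)$, with $\mathcal G$ a constructible étale sheaf of sets. They form a pretopos whose structure is computed on underlying sheaves, since $\varphi^*$ is a pretopos morphism. The stalks at geometric points are jointly conservative, and they satisfy (2) by constructibility. Theorem B identifies this pretopos with the finite representations of the profinite category $(\Pi_K)$ built from these stalks.
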